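\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Totally aspherical parameters via Dunkl--Opdam weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\HC}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KZ}{\operatorname{KZ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We give an elementary proof of Losev's sufficient condition for a parameter of the rational
Cherednik algebra of $G(\ell,1,n)$ to be totally aspherical. The proof sorts and shifts weights
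of the Dunkl--Opdam elements. It uses neither quiver varieties nor restriction functors.
We also give a short proof of Losev's description of the projective object representing
the KZ functor at a totally aspherical parameter.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complex reflection group $W$ with reflection representation $\h$, and write $H_c$ for its
rational Cherednik algebra with parameter $c$. The category $\OCat_c$ is formed by the $H_c$-modules
that are finitely generated over $\C[\h]$ and locally nilpotent over $\h$. Let $e\in\C W$ be the
averaging idempotent. A module $M\in\OCat_c$ with $eM=0$ is necessarily torsion over $\C[\h]$.
Following Losev \cite{L}, one calls $c$ {\it totally aspherical} when the converse holds as well.

These parameters matter because they make the KZ functor of \cite{GGOR} explicit. That functor is
represented by a projective object $P_{\KZ,c}$. On the other hand, let $\m$ be the augmentation
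ideal of $S(\h)^W$, and define the {\it Harish-Chandra module}
$\HC_c:=H_c\otimes_{S(\h)\#W}\bigl(S(\h)/S(\h)\m\bigr)$.
Answering a question of Ginzburg and Rouquier, Losev obtained the following criterion.

\begin{Thm}[{\cite[Theorem 1.1]{L}}]\label{Thm:PKZ}
One has $P_{\KZ,c}\cong\HC_c$ if and only if $c$ is totally aspherical.
\end{Thm}

The hard part is to produce totally aspherical parameters. The symmetric groups were treated by
Bezrukavnikov and Etingof \cite{BE}, and the cyclic groups by Thelin \cite{Th}. The main theorem of
\cite{L}, restated below as Theorem \ref{Thm:main}, does this for all the groups $G(\ell,1,n)$.
The proof in \cite{L} uses the restriction functors of \cite{BE} and the classification of \cite{BEG}
to reduce to a question about finite dimensional modules over quantized quiver varieties.
That question is settled using derived localization, Webster's categorical actions, quantum
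Lusztig--Maffei--Nakajima isomorphisms and the main theorem of \cite{BL}.

We prove Theorem \ref{Thm:main} in full without any of these tools. Given $M\in\OCat_c$ with
$eM\neq0$, we take a weight of the Dunkl--Opdam elements that occurs in a $W$-invariant vector and
sort its $n$ entries. We show that adding any partition to the result again gives a weight of $M$.
So $M$ grows too fast to be torsion. Apart from the basic properties of $\OCat_c$, the argument
needs only commutation relations in $H_c$. One family of parameters, for which $\OCat_c$ has no
torsion modules at all, is handled separately by counting simple objects with the KZ functor.

The operators we use are known. The commuting elements are due to Dunkl and Opdam \cite{DO}.
Their intertwiners were developed by Griffeth \cite{Gr}, and Dunkl and Griffeth \cite{DG} used them to
find the aspherical parameters. Versions of the relations in Lemma \ref{Lem:rel} appear in
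\cite{BEF,W,LW}. The closest in method is Webster's paper \cite{W}, which describes $\OCat_c$ and the KZ
functor through weight spaces. The idea of testing whether a group of entries of a weight can be
shifted indefinitely comes from there. What we add is the sorting argument of
Subsection \ref{SS_proof}, which turns an invariant vector into a full cone of weights.

In Section \ref{S_gen} we fix notation and prove Theorem \ref{Thm:PKZ}. There we follow the outline of
\cite{L}, but Hilbert's syzygy theorem replaces the spherical category $\OCat$ and the Cohen--Macaulay
argument of \cite{EGL}. Section \ref{S_cycl} proves the main theorem and depends only on
Subsection \ref{SS_rem}. No result of \cite{L} is used.

\section{$P_{\KZ}$ and the Harish-Chandra module}\label{S_gen}
\subsection{Reminder on Cherednik algebras and categories $\OCat$}\label{SS_rem}
The facts in this subsection are standard, see \cite{EG} and \cite[Sections 2--3]{GGOR}.
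Put $n=\dim\h$. For a reflection $s\in W$, let $\zeta_s\neq1$ be its eigenvalue on $\h^*$. Let
$\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ be eigenvectors with eigenvalues $\zeta_s$ and $\zeta_s^{-1}$,
normalized by $\langle\alpha_s,\alpha_s^\vee\rangle=2$. The parameter $c$ is a conjugation invariant
function on the reflections. The algebra $H_c$ is the quotient of $T(\h\oplus\h^*)\#W$ by
\begin{equation}\label{eq:def}
[x,x']=[y,y']=0,\qquad
[y,x]=\langle y,x\rangle-\sum_s c(s)\langle x,\alpha_s^\vee\rangle\langle y,\alpha_s\rangle s,
\end{equation}
where $x,x'\in\h^*$ and $y,y'\in\h$. It is filtered, with associated graded algebra
$S(\h\oplus\h^*)\#W$. Put $k_s=2c(s)/(1-\zeta_s)$. For dual bases $x_i$ and $y_i$, the Euler element
$h=\sum_i x_iy_i+\frac n2-\sum_sk_ss$ commutes with $W$ and satisfies $[h,x]=x$, $[h,y]=-y$.

Any $M\in\OCat_c$ is the sum of finite dimensional generalized eigenspaces of $h$, and the real parts of
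the eigenvalues are bounded below. So $M$ admits a $\Z$-grading for which $\h^*,W,\h$ have degrees
$1,0,-1$. If $\rk M$ denotes the generic rank of $M$ over $\C[\h]$, then
\begin{equation}\label{eq:growth}
\dim M_{\leqslant N}=(\rk M)N^n/n!+O(N^{n-1}).
\end{equation}
Since $W$ acts generically freely on $\h$, the generic rank of $eM$ over $\C[\h]^W$ is also $\rk M$.
In particular, $eM=0$ implies that $M$ is torsion.

The objects of $\OCat_c$ have finite length. The simple ones, $L(E)$, are indexed by $E\in\Irr W$.
They have projective covers $P(E)$, which are filtered by Verma modules and hence are free over $\C[\h]$.
The object representing the KZ functor is $P_{\KZ,c}=\bigoplus_E P(E)^{\oplus\rk L(E)}$.

\subsection{Freeness}
The next lemma uses an underived form of the duality from \cite[Section 4]{GGOR}.

\begin{Lem}\label{Lem:embed}
For every $M\in\OCat_c$ there is a morphism $M\to F$ in $\OCat_c$ with torsion kernel
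such that $F$ is free over $\C[\h]$.
\end{Lem}
\begin{proof}
The Dunkl operators $y\mapsto\partial_y+\sum_sk_s\langle y,\alpha_s\rangle\alpha_s^{-1}s$ identify
the localization of $H_c$ to $\h^{reg}$ with $D(\h^{reg})\#W$, see \cite[5.1]{GGOR}.
(The usual formula has $s-1$ in place of $s$. The two differ by the twist by the closed invariant form
$\sum_sk_s\,d\log\alpha_s$.) So $M|_{\h^{reg}}$ is an equivariant vector bundle with a flat connection.
Define a parameter $c'$ by $k'_s=-k_{s^{-1}}$, and let $H_{c'}$ act on the sections of the dual bundle by
Dunkl operators. For $f\in M^*:=\Hom_{\C[\h]}(M,\C[\h])$ and $v\in M$ we get
$$(yf)(v)=\partial_y\bigl(f(v)\bigr)-f(yv)+
\sum_sk_s\langle y,\alpha_s\rangle\frac{(1-s^{-1})\bigl(f(sv)\bigr)}{\alpha_s}.$$
This is a polynomial, so $M^*$ is an $H_{c'}$-module. It is graded and finitely generated over $\C[\h]$,
hence lies in $\OCat_{c'}$. Choose a surjection $P\to M^*$ from a projective object of $\OCat_{c'}$.
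Since $c''=c$, the composition $M\to M^{**}\hookrightarrow P^*$ is the required morphism.
\end{proof}

\begin{Cor}\label{Cor:free}
If $c$ is totally aspherical, then $eM$ is free over $\C[\h]^W$ for all $M\in\OCat_c$.
\end{Cor}
\begin{proof}
Apply Lemma \ref{Lem:embed} to $M$, then to the cokernel, and so on. Since $e$ kills the kernels, we get
an exact sequence $0\to eM\to eF_1\to\dots\to eF_n$ in which all $eF_i$ are projective over the
polynomial ring $\C[\h]^W$. By the syzygy theorem, the graded module $eM$ is free.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:PKZ}}
From here the argument is the one in \cite{L}. By adjunction, $\Hom(\HC_c,M)$ is the subspace
$(eM)^{\m}$ of vectors in $eM$ killed by $\m$. Suppose $\HC_c\cong P_{\KZ,c}$ and $M$ is torsion.
Then this subspace is zero. As $\m$ acts locally nilpotently, $eM=0$.

Conversely, let $c$ be totally aspherical. The graded dual $M\mapsto M^\vee$ is an anti-equivalence from
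$\OCat_c$ to the category $\OCat$ for $(W,\h^*)$ with parameter $c^*(s)=c(s^{-1})$, see
\cite[4.2]{GGOR}. It commutes with $e$, and it preserves ranks by (\ref{eq:growth}). So $c^*$ is totally
aspherical, and $eM^\vee$ is free of rank $\rk M$ over $S(\h)^W$ by Corollary \ref{Cor:free}.
The space $eM^\vee/\m eM^\vee$ is dual to $(eM)^\m$, whence $\dim\Hom(\HC_c,M)=\rk M$.
The rank is additive, so the left exact functor $\Hom(\HC_c,\bullet)$ is exact.
Thus $\HC_c$ is projective and contains $P(E)$ with multiplicity $\rk L(E)$. \qed

\section{The groups $G(\ell,1,n)$}\label{S_cycl}
\subsection{Parameters}
Let $W=G(\ell,1,n)$, $\h=\C^n$ and $\eta=\exp(2\pi\sqrt{-1}/\ell)$. Let $g_i\in W$ multiply the coordinate
$x_i$ by $\eta$ and fix the other coordinates. The $g_i$ generate a subgroup $T$, and
$W=\mathfrak S_n\ltimes T$. Let $\kappa$ be the value of $c$ on the transpositions
(an arbitrary number if $n=1$), and let $c_j=c(g_1^j)$. Put
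$\theta(z)=\frac1\ell\bigl(1-2\sum_{j=1}^{\ell-1}c_jz^j\bigr)$, so that
$\sum_{k=0}^{\ell-1}\theta(\eta^k)=1$. The quiver parameter $\lambda$ is given by
\begin{equation}\label{eq:lambda}
\lambda_k=\theta(\eta^k)\quad(0<k<\ell),\qquad\lambda_0=\theta(1)+\kappa-\tfrac12.
\end{equation}

\begin{Rem}
This is \cite[(3.1)]{L}, written for the relations (\ref{eq:def}). The formula printed there omits $k$ from
the exponent and takes $c_j$ with the opposite sign. For the relations (\ref{eq:def}) the sign has to be
read as above. Indeed, for $\ell=2$, $n=1$, $c_1=\frac12$, the trivial representation of $W$ is an
$H_c$-module, while the opposite sign would give the value $\lambda_1=0$, which Theorem \ref{Thm:main} allows.
\end{Rem}

Let $\epsilon_0,\dots,\epsilon_{\ell-1}$ be the simple roots of $\hat{\mathfrak{sl}}_\ell$ and let $\delta$
be their sum. For $\beta=\sum b_k\epsilon_k$ put $\langle\lambda,\beta\rangle=\sum b_k\lambda_k$.
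The subalgebra $\mathfrak a^\lambda\subset\hat{\mathfrak{sl}}_\ell$ is generated by the Cartan subalgebra
and the root spaces of the real roots $\beta$ with $\langle\lambda,\beta\rangle+b_0/2\in\Z$.
This is the definition in \cite{L}, evaluated at the dimension vector $n\delta$ and the framing $\epsilon_0$.

We will work with the following quantities:
\begin{gather*}
t=-\kappa,\qquad t'=1+\kappa,\qquad\Gamma=\Z_{\geqslant0}t+\Z_{\geqslant0}t',\\
r_k=-(\lambda_1+\dots+\lambda_k)\quad(0\leqslant k<\ell),\qquad R=\{r_0,\dots,r_{\ell-1}\}.
\end{gather*}
Note that $r_0=0$ and $t+t'=1$.

\subsection{Main result}
\begin{Thm}[{\cite[Theorem 3.1]{L}}]\label{Thm:main}
The parameter $c$ is totally aspherical provided that
\begin{enumerate}
\item every root $\beta$ of $\mathfrak a^\lambda$ satisfies $|\langle\lambda,\beta\rangle|\leqslant|b_0|/2$, and
\item the number $\kappa=\langle\lambda,\delta\rangle-\frac12$ lies in $(-1,0)$, or lies in $\Z$, or has
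denominator greater than $n$ (a number outside $\mathbb Q$ has denominator $\infty$).
\end{enumerate}
\end{Thm}

The proof uses (1) only through the following consequence, so the theorem also holds
with (\ref{eq:gap}) in place of (1).

\begin{Lem}\label{Lem:gap}
Condition (1) implies
\begin{equation}\label{eq:gap}
r_i-r_j\notin1+\Gamma\qquad\text{for all }i\neq j.
\end{equation}
\end{Lem}
\begin{proof}
We have $r_i-r_j=\langle\lambda,\alpha\rangle$ for a real root $\alpha$ that does not involve $\epsilon_0$.
The numbers $t,t'$ are $\frac12\mp\langle\lambda,\delta\rangle$ and add up to $1$.
So every element of $1+\Gamma$ has the form $k+|m|/2+m\langle\lambda,\delta\rangle$ with $k,m\in\Z$ and
$k\geqslant1$. If $r_i-r_j$ has this form, then the real root $\beta=\alpha-m\delta$ satisfies
$\langle\lambda,\beta\rangle=k+|b_0|/2$. Hence $\beta$ is a root of $\mathfrak a^\lambda$ that violates (1).
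\end{proof}

Rouquier conjectured that every parameter becomes totally aspherical after an integral shift.
For $G(\ell,1,n)$ such a shift adds arbitrary integers to $\kappa,r_1,\dots,r_{\ell-1}$.
So this case of the conjecture, \cite[Corollary 3.2]{L}, follows from the next statement.

\begin{Cor}
If $-1<\operatorname{Re}\kappa\leqslant0$ and $0\leqslant\operatorname{Re}r_k<1$ for all $k$,
then $c$ is totally aspherical.
\end{Cor}
\begin{proof}
Condition (2) is clear. Condition (\ref{eq:gap}) holds because the elements of $1+\Gamma$
have real part at least $1$.
\end{proof}

Here is the idea of the proof of Theorem \ref{Thm:main}. A weight is an $n$-tuple of numbers.
One can raise or lower an entry by $1$ unless an element of $R$ or another entry is in the way.
In $\OCat_c$ entries cannot be lowered forever. For a weight of an invariant vector, this forces all
entries into $R+\Gamma$. Then, by (\ref{eq:gap}), the set $R$ never prevents us from raising entries.
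The other entries do not prevent it either, as long as we raise the largest ones first.

\subsection{Dunkl--Opdam elements}
For $i\neq j$ and $\xi^\ell=1$, let $s_{ij}^\xi$ be the reflection that swaps $x_i$ and $\xi x_j$. Put
$S_{ij}=\sum_\xi s_{ij}^\xi=(ij)\sum_{k=0}^{\ell-1}(g_ig_j^{-1})^k$. The relations (\ref{eq:def}) read
\begin{equation}\label{eq:cyc}
[y_i,x_i]=\ell\theta(g_i)-\kappa\sum_{j\neq i}S_{ij},\qquad
[y_j,x_i]=\kappa\sum_\xi\xi s_{ij}^\xi\quad(i\neq j).
\end{equation}
The Dunkl--Opdam elements $z_i=y_ix_i+\kappa\sum_{j<i}S_{ij}$ commute with each other and with $T$.
This is due to \cite{DO}; the short computation is in \cite[Propositions 4.2 and 4.3]{Gr}.
Summing the first relation of (\ref{eq:cyc}) over $i$ gives
\begin{equation}\label{eq:Euler}
h-(z_1+\dots+z_n)\in\C T.
\end{equation}
Let $s_i=(i,i+1)$. Let $w\in\mathfrak S_n$ send $1$ to $n$, and $j$ to $j-1$ for $j>1$. Put
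$$u_i=z_i/\ell-1,\qquad\sigma=wx_1^\ell,\qquad\tau=\ell^{-\ell}y_1^\ell w^{-1},\qquad
p(z)=\prod_{k=0}^{\ell-1}(z-r_k),$$
and $u_{n+1}=u_1+1$. The elements $s_i,u_i,\sigma,\tau$ commute with the averaging idempotent $e_T$ of $T$.

\begin{Lem}\label{Lem:rel}
For any $H_c$-module $M$, the following identities hold on $M^T$:
\begin{align}
s_iu_i&=u_{i+1}s_i+t,& s_iu_j&=u_js_i\quad(j\leqslant n,\ j\neq i,i+1),\label{eq:R1}\\
u_i\sigma&=\sigma u_{i+1},&\tau u_i&=u_{i+1}\tau\quad(1\leqslant i\leqslant n),\label{eq:R2}\\
\tau\sigma&=p(u_1+1),&\sigma\tau&=p(u_n).\label{eq:R3}
\end{align}
\end{Lem}
\begin{proof}
By definition, $s_iz_is_i=z_{i+1}-\kappa S_{i,i+1}$, and $s_i$ commutes with $z_j$ for $j\neq i,i+1$.
Since $S_{i,i+1}$ acts on $M^T$ as $\ell s_i$, we get (\ref{eq:R1}).

By (\ref{eq:cyc}) we have $[y_j,x_1]x_j=\kappa x_1S_{1j}$ for $j>1$, and so
$$(z_j-\kappa S_{1j})x_1=x_1z_j\quad(j>1),\qquad
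\Bigl(z_1+\kappa\sum_{j>1}S_{1j}\Bigr)x_1=x_1z_1+\ell\theta(g_1)x_1.$$
The factors in parentheses are $w^{-1}z_{j-1}w$ and $w^{-1}z_nw$.
Apply these identities to $x_1^{k-1}v$, where $v\in M^T$. For $0<k<\ell$ the elements $S_{1j}$ kill
$x_1^kv$, so induction on $k$ gives
$$z_jx_1^kv=x_1^kz_jv\quad(j>1),\qquad z_1x_1^kv=x_1^k(z_1-\ell r_k)v\qquad(0\leqslant k<\ell).$$
Taking $k=\ell$, we then get $z_{j-1}\sigma v=\sigma z_jv$ and $z_n\sigma v=\sigma(z_1+\ell)v$.
This is the first identity in (\ref{eq:R2}). Iterating $y_1x_1^{k+1}v=x_1^k(z_1-\ell r_k)v$ gives the
first identity in (\ref{eq:R3}).

Let $X$ be $\tau u_i-u_{i+1}\tau$ or $\sigma\tau-p(u_n)$. The identities already proved, applied to
$M=H_c$, show that $Xe_T\sigma=X\sigma e_T=0$. The element $\sigma$ is not a zero divisor, as one sees in
the associated graded algebra. So $Xe_T=0$.
\end{proof}

\subsection{Moving weights}
Let $M\in\OCat_c$ and $V=M^T$. The $u_i$ commute with $h$, so $V=\bigoplus_{a\in\C^n}V_a$, where $V_a$ is
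the generalized eigenspace of $(u_1,\dots,u_n)$ with eigenvalue $a$. We call $a$ a {\it weight} if
$V_a\neq0$, and we write $v_a$ for the component of $v\in V$ in $V_a$. By (\ref{eq:Euler}), the eigenvalue
of $h$ on $V_a$ is $\ell(a_1+\dots+a_n)$ plus a constant.

For $f\in\C[u_1,\dots,u_n]$ put $\partial_if=(f-f^{s_i})/(u_i-u_{i+1})$. By (\ref{eq:R1}), we have
$s_if=f^{s_i}s_i+t\,\partial_if$ on $V$. It follows that the usual intertwiner
$\phi_i=t-(u_i-u_{i+1})s_i$ satisfies
\begin{equation}\label{eq:phi}
\phi_if=f^{s_i}\phi_i,\qquad\phi_i^2=t^2-(u_i-u_{i+1})^2,\qquad[s_i,f]=(\partial_if)\phi_i.
\end{equation}
In particular, $\phi_i$ maps $V_a$ to $V_{s_ia}$.

\begin{Lem}\label{Lem:moves}
Let $a\in\C^n$.
\begin{itemize}
\item[(a)] If $a_i-a_{i+1}\neq\pm t$, then $V_a\cong V_{s_ia}$.
\item[(b)] If $a_1+1\notin R$, then $V_a\cong V_{(a_2,\dots,a_n,a_1+1)}$.
\item[(c)] If $v\in eM$, $v_a\neq0$ and $a_i\neq a_{i+1}+t$, then $v_{s_ia}\neq0$.
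\end{itemize}
\end{Lem}
\begin{proof}
In (a), $\phi_i^2$ is invertible on both spaces. In (b), $\sigma$ and $\tau$ map the two spaces to each
other by (\ref{eq:R2}), and both compositions are invertible by (\ref{eq:R3}).
In (c), $s_iv=v$ gives $\phi_iv=(t-u_i+u_{i+1})v$. Taking components in $V_a$, we get
$\phi_iv_{s_ia}=(t-u_i+u_{i+1})v_a\neq0$.
\end{proof}

Part (c) excludes only one of the two signs excluded in (a). This is the only place where
$\mathfrak S_n$-invariance is used. Let $\omega_k=(1,\dots,1,0,\dots,0)$, with $k$ ones.

\begin{Cor}\label{Cor:shift}
Let $a$ be a weight and $0\leqslant k\leqslant n$. Suppose that
\begin{equation}\label{eq:sep}
a_j\neq a_i+t'\quad\text{and}\quad a_j\neq a_i+1+t\qquad\text{whenever }i\leqslant k<j.
\end{equation}
\begin{itemize}
\item[(a)] If $a_i+1\notin R$ for all $i\leqslant k$, then $a+\omega_k$ is a weight.
\item[(b)] If $a_j\notin R$ for all $j>k$, then $a+\omega_k-\omega_n$ is a weight.
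\end{itemize}
\end{Cor}
\begin{proof}
Apply Lemma \ref{Lem:moves}(b) $k$ times forwards in case (a), and $n-k$ times backwards in case (b).
We get the weight
$$(a_{k+1},\dots,a_n,a_1+1,\dots,a_k+1),\quad\text{resp.}\quad(a_{k+1}-1,\dots,a_n-1,a_1,\dots,a_k).$$
Condition (\ref{eq:sep}) says that $a_i+1-a_j\neq\pm t$. So Lemma \ref{Lem:moves}(a) lets us move the two
blocks past each other.
\end{proof}

\subsection{Proof of the main theorem}\label{SS_proof}
Assume (2) and (\ref{eq:gap}). In Steps 1--4 we suppose that $t\in[0,1]$ or that $t$ has denominator
greater than $n$. The remaining integral values of $t$ are treated in Step 5.

Let $M\in\OCat_c$ and $0\neq v\in eM$. We must show that $\rk M>0$. Choose $a$ with $v_a\neq0$, and put
$A=\{a_1,\dots,a_n\}+\Z$. For $b,b'\in A$, draw an arrow $b\to b'$ if $b'-b\in\{1,t,t'\}$.
Let $B\subset A$ consist of $R\cap A$ and all elements that can be reached from it along arrows.

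\smallskip\noindent
{\it Step 1. There is a total order $\preceq$ on $A$, invariant under adding $1$,
such that $b\to b'$ implies $b\preceq b'$. Moreover, $b+1\notin R$ for all $b\in B$.}

If $t\in[0,1]$, order $A$ lexicographically by real and imaginary parts. Suppose the denominator of $t$
exceeds $n$. Since $|A/\Z|\leqslant n$, adding $t$ produces no cycles in $A/\Z$, so it splits $A/\Z$ into
strings. Lift each string to an arithmetic progression with difference $t$, and list these progressions one
after another as $\rho_1,\dots,\rho_m$. Order the elements $\rho_i+N$ of $A$ lexicographically by $(N,i)$.
An arrow from $\rho_i+N$ ends at $\rho_i+N+1$, at $\rho_{i+1}+N$ or at $\rho_{i-1}+N+1$, so this order works.

Now suppose that $b$ is reached from $r_j$ and $b+1=r_i$. Then $r_j\preceq b\prec r_i$, so $i\neq j$.
Also $r_i-r_j\in1+\Gamma$. This contradicts (\ref{eq:gap}).

\smallskip\noindent
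{\it Step 2. All entries of $a$ lie in $B$.}

If $a_i\notin B$ and $a_{i+1}\in B$, then $a_i\neq a_{i+1}+t$. By Lemma \ref{Lem:moves}(c) we can swap these
entries and keep $v_a\neq0$. So we may assume that $a_1,\dots,a_k\in B$ and $a_{k+1},\dots,a_n\notin B$.
No arrow leaves $B$, so (\ref{eq:sep}) holds. Also $a_j\notin R$ for $j>k$.
By Corollary \ref{Cor:shift}(b), lowering the last $n-k$ entries by $1$ gives a weight.
The lowered entries still lie in $A\setminus B$, so this can be repeated indefinitely.
The real parts of the eigenvalues of $h$ are bounded below, hence $k=n$.

\smallskip\noindent
{\it Step 3. The module $M$ is not torsion.}

If $a_i\prec a_{i+1}$, then again $a_i\neq a_{i+1}+t$. So Lemma \ref{Lem:moves}(c) lets us sort the entries,
and we obtain a weight in the set
$$B^n_+=\{a\in B^n: a_1\succeq a_2\succeq\dots\succeq a_n\}.$$
This set is stable under adding $\omega_1,\dots,\omega_n$. We claim that
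\begin{equation}\label{eq:claim}
\text{if $a\in B^n_+$ is a weight, then so is $a+\omega_k$, for every $k$.}
\end{equation}
Indeed, $a_i+1\notin R$ by Step 1. Let $i<j$. An equality $a_j=a_i+1+t$ would give $a_j\succ a_i$.
So would $a_j=a_i+t'$, unless $t'=0$. Thus for $t'\neq0$ the claim follows from
Corollary \ref{Cor:shift}(a). For $t'=0$ it is proved in Step 4.

By (\ref{eq:claim}), the $N^n$ points $a+\sum_km_k\omega_k$ with $0\leqslant m_k<N$ are all weights.
Their weight spaces lie in degrees $O(N)$. So $\rk M>0$ by (\ref{eq:growth}).

\smallskip\noindent
{\it Step 4. Claim (\ref{eq:claim}) holds for $t'=0$, that is, for $\kappa=-1$.}

Let $F:V_a\to V_{a+\omega_k}$ be the map from the proof of Corollary \ref{Cor:shift}(a), namely $\sigma^k$
followed by $k(n-k)$ intertwiners. Let $G$ consist of the same intertwiners in reverse order, followed by
$\tau^k$. Since $t=1$, formulas (\ref{eq:R2})--(\ref{eq:phi}) give
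$$GF=\prod_{i\leqslant k}p(u_i+1)\prod_{i\leqslant k<j}(u_j-u_i)(u_i-u_j+2).$$
All factors are invertible on $V_a$, except for the $u_j-u_i$ with $a_i=a_j$.
So if $F=0$, then the annihilator $J\subset\C[u_1,\dots,u_n]$ of $V_a$ contains
$D=\prod_{i<j,\,a_i=a_j}(u_i-u_j)$.

Suppose $a_i=a_{i+1}$. Then $s_i$ preserves $V_a$, because it commutes with the $s_i$-invariant polynomials.
Also $\phi_i$ is invertible on $V_a$. So the last identity in (\ref{eq:phi}) shows that
$\partial_iJ\subset J$. Equal entries of $a\in B_+^n$ occupy consecutive positions, and $D$ is the product of
the Vandermonde determinants of these blocks. The Demazure operator of the longest element in the stabilizer
of $a$ is a product of the $\partial_i$ with $a_i=a_{i+1}$, and it sends $D$ to a nonzero constant.
As $V_a\neq0$, we conclude that $D\notin J$. Hence $F\neq0$.

\smallskip\noindent
{\it Step 5. For $\kappa\in\Z\setminus\{0,-1\}$ there are no nonzero torsion modules in $\OCat_c$.}

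Here $\Gamma=\Z$, so (\ref{eq:gap}) says that the numbers $Q_k=\exp(2\pi\sqrt{-1}\,r_k)$ are distinct.
The Hecke algebra $\mathcal H$ attached to $c$ has generators $T_0,\dots,T_{n-1}$. After rescaling $T_0$,
its defining relations are the braid relations of type $B$ together with
$$\prod_k(T_0-Q_k)=0,\qquad(T_i-q)(T_i+1)=0\quad(i>0),$$
where $q=\exp(-2\pi\sqrt{-1}\,\kappa)$; see, e.g., \cite[1.4]{DG}. In our case $q=1$, so
$$\mathcal H=\Bigl(\C[T_0]\big/\prod_k(T_0-Q_k)\Bigr)^{\otimes n}\#\mathfrak S_n\cong\C W.$$
By \cite[Theorem 5.14]{GGOR}, the quotient of $\OCat_c$ by its torsion modules is equivalent to the category
of finite dimensional $\mathcal H$-modules. The latter has $|\Irr W|$ simple objects, as many as $\OCat_c$.
So no simple object of $\OCat_c$ is torsion. This finishes the proof of Theorem \ref{Thm:main}. \qed

\begin{Rem}
The proof also works for $\ell=1$, where (\ref{eq:gap}) is vacuous. It shows that every $c\in(-1,0)$ is
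totally aspherical for $\mathfrak S_n$, and so recovers \cite[Corollary 1.2]{L}.
To pass from $\h=\C^{n-1}$ to $\h=\C^n$, replace $M$ with $M\otimes\C[x]$.
\end{Rem}

\end{document}
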